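\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\U}{U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Complex Semigroups for Oscillator Groups\\ via Normal Ordering}
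\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Zellner identifies the semibounded unitary representations of an infinite-dimensional standard oscillator group with the non-degenerate holomorphic representations of certain Olshanski semigroups. We give a short, self-contained proof, including the construction of the semigroups. It rests on two explicit formulas. The first describes each semigroup by a quadratic inequality, and closure under products follows by completing a square. The second writes a semibounded representation, compressed to a subspace of bounded energy, as a product of three exponentials of bounded operators. This product is an entire function of the group element. The holomorphic extension is obtained for a weaker norm than in the original theorem, and this norm is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

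A unitary one-parameter group whose generator is bounded below extends holomorphically to the upper half-plane. For a finite-dimensional Lie group $G$, the half-plane is replaced by an Olshanski semigroup $G\exp(iW)$, where $W$ is an invariant cone in the Lie algebra; see \cite{Ol81,Ne00}, and \cite{HO92} for solvable groups. In infinite dimensions the semigroup itself has to be constructed, and Zellner \cite{Ze15} did this for oscillator groups.

An injective self-adjoint operator $A\geq0$ on a complex Hilbert space determines the \textit{standard oscillator group}
$$G_A=\Heis(V,\omega)\rtimes_\gamma\R,\qquad V=C^\infty(A),\quad \omega(x,y)=\Im\la Ax,y\ra,\quad \gamma(s)=e^{isA}.$$
A smooth unitary representation $\pi$ of $G_A$ is \textit{semibounded} if the operators $i\dd\pi(w)$ have a common upper bound for all $w$ in some non-empty open subset of the Lie algebra $\g_A$. In $\g_A$ there is a family of open invariant cones $W_d$, $d\in\R\cup\{\infty\}$, and a dense subgroup $G^\cO\subset G_A$ has a complexification $G_\C$.

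The main result of \cite{Ze15} has two parts. First, $S_d=G^\cO\exp(iW_d^\cO)$ is an open involutive subsemigroup of $G_\C$ with an analytic polar decomposition \cite[Prop.~3.22]{Ze15}. Second, the formula
$$\hat\pi(g\exp(iw))=\pi(g)e^{i\dd\pi(w)}$$
defines a commutant-preserving bijection from the semibounded representations of $G_A$ for which $i\dd\pi(w)$ is bounded above for all $w\in W_d$ onto the non-degenerate holomorphic representations of $S_d$. Moreover, $\hat\pi$ is holomorphic and $\pi\vert_{\Heis(V)}$ is smooth for the norm $\|x\|+\|Ax\|$ \cite[Thm.~5.3]{Ze15}. We prove all of this in Theorems~\ref{thm:semigroup} and \ref{thm:main}, with the weaker norm $\|x\|+\|A^{1/2}x\|$.

The proof in \cite{Ze15} has three main ingredients. The semigroup property comes from a barrier function which decreases along suitable curves. Holomorphy comes from a general extension theorem, obtained by adapting the work of Merigon and Neeb \cite{MN11} on the differentiability of $w\mapsto e^{i\dd\pi(w)}$ to locally convex groups. The return from $G^\cO$ to $G_A$ uses extension theorems for smooth representations of dense subgroups. We need none of these, and we neither use nor reprove the general theorem \cite[Thm.~4.3]{Ze15}. Instead we show that $S_d$ is cut out by an explicit function $\kappa$, for which $\kappa(\sigma_1\sigma_2)-\kappa(\sigma_1)-\kappa(\sigma_2)$ is a square. For the projections $P_n$ onto subspaces of bounded energy we then prove
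$$P_n\pi(t,x,s)P_n=e^{ia_n(x)^*}\,e^{ia_n(x)}\,e^{(it-\frac14\la Ax,x\ra)Z_n+isB_n}P_n,$$
where all operators in the exponents are bounded and $a_n(x)$ is real-linear in $x$. The right-hand side is entire on a Banach space which contains both $G_\C$ and $G_A$. This gives the holomorphy of $\hat\pi$, the passage from $G^\cO$ to $G_A$ and the statements about weaker norms together.

Several of the ideas have earlier sources. The setting, Lemma~\ref{lem:support}(a),(b) with its proof, and the use of the operator $sA/\sinh(sA)$ in the polar decomposition come from \cite{Ze15}. Lemma~\ref{lem:energy} is a weak form of the commutator estimate of Neeb, Salmasian and Zellner \cite[Thm.~3.4]{NSZ17}, which derives from Nelson's Commutator Theorem. In Fock space, normal ordering of Weyl operators between states of bounded energy is a standard tool \cite{BP90,Bo05}. Our point is that it works in every semibounded representation, with no vacuum and no condition on the centre. Lemma~\ref{lem:lower} is a spectral subspace argument of the kind found in \cite{Ar74}, and continuation along the half-planes $\exp(\zeta w)$ is classical \cite[Ch.~XI]{Ne00}. The quadratic form in the proof of Theorem~\ref{thm:semigroup} is the exponent of Mehler's kernel; related norm formulas in finite dimensions are due to Viola \cite{Vi17}. The papers \cite{NSZ17,Ze15b} obtain host algebras without semigroups and local holomorphic extensions for Banach--Lie groups, respectively. We know of no proof of the correspondence itself other than that of \cite{Ze15}.

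Section~\ref{sec:osc} contains the definitions and two lemmas on semibounded representations. The semigroups are constructed in Section~\ref{sec:semi}. Section~\ref{sec:ext} proves the normal ordering formula and derives the extensions from it, and Section~\ref{sec:main} completes the proof.

Besides the spectral theorem and the basic properties of derived representations, the proof of the main theorem uses three standard facts.
\begin{itemize}
\item[(F1)] If $L$ is self-adjoint, then a dense subspace of its domain which is invariant under $L$ and all $e^{i\tau L}$ is a core for every power of $L$ \cite[Lem.~2.1]{Ch73}.
\item[(F2)] A locally bounded map $F$ from an open subset of a complex Banach space to $B(\cH)$ is holomorphic if $\la F(\cdot)v,u\ra$ is holomorphic for all $v,u$ in a dense subspace \cite[Lem.~3.4]{Ne08}.
\item[(F3)] Two functions which are continuous for $\Im\zeta\geq0$, holomorphic for $\Im\zeta>0$ and equal on $\R$ are equal (Schwarz reflection). We apply this to matrix coefficients.
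\end{itemize}

\section{Oscillator groups}\label{sec:osc}

\subsection{The groups and the cones}

Hilbert spaces are non-zero and scalar products are linear in the first argument. Let $A\geq0$ be an injective self-adjoint operator on the complex Hilbert space $H_A$. We write $I$ for the complex structure of $H_A$ and put
$$(x|y):=\Re\la x,y\ra,\qquad D:=IA,\qquad \gamma(s):=e^{sD},\qquad \omega(x,y):=(x|Dy).$$
We use three subspaces $V^\cO\subset V\subset E$ of $H_A$:
$$V^\cO:=\bigcap_{n\in\N}\cD(e^{nA}),\qquad V:=\bigcap_{n\in\N_0}\cD(A^n),\qquad E:=\cD(A^{1/2}).$$
Their topologies are given by the norms $\|e^{nA}x\|$, the norms $\|A^nx\|$ and the norm $\|(1+A)^{1/2}x\|$, respectively. The norms $q_n(x)=\sum_j\frac{n^j}{j!}\|A^jx\|$ of \cite{Ze15} define the same space $V^\cO$, since $\|e^{nA}x\|\leq q_n(x)\leq2\|e^{2nA}x\|$. The spectral cut-offs $\chi_{[1/j,j]}(A)x$ show that $D(V^\cO)$ is dense in all three spaces. The forms $\omega(x,y)$ and $(x|Ay)$ extend continuously to $E$.

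When we complexify these spaces, we regard them as real spaces, so the imaginary unit $i$ is different from $I$. Operators are extended complex-linearly, and $(\cdot|\cdot)$ and $\omega$ complex-bilinearly. The exponential series defines a holomorphic action $\gamma(r)=e^{rD}$ of $\C$ on $V^\cO_\C$, and
\begin{equation}\label{eq:gamma}
\gamma(is)=\cosh(sA)+iI\sinh(sA)\qquad\text{for }s\in\R.
\end{equation}

\begin{dfn}
The Lie groups $G_A:=\R\times V\times\R$, $G^\cO:=\R\times V^\cO\times\R$ and $G_\C:=\C\times V^\cO_\C\times\C$ have the multiplication
$$(t,x,s)(t',x',s')=\big(t+t'+\tfrac12\omega(x,\gamma(s)x'),\ x+\gamma(s)x',\ s+s'\big).$$
Their Lie algebras $\g_A,\g^\cO,\g_\C$ are the same vector spaces. Componentwise conjugation $\sigma\mapsto\bar\sigma$ is an antiholomorphic automorphism of $G_\C$, and we put $\sigma^*:=\bar\sigma^{-1}$.
\end{dfn}

Differentiating the multiplication shows that $\exp(\tau(t,x,s))=(z(\tau),y(\tau),\tau s)$, where
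\begin{equation}\label{eq:exp}
y'=\gamma(\tau s)x,\qquad z'=t+\tfrac12\omega(y,y'),\qquad y(0)=0,\quad z(0)=0.
\end{equation}
In particular $\exp$ is holomorphic on $\g_\C$. The adjoint action of $G_A$ is
\begin{equation}\label{eq:Ad}
\Ad(t',x',s')(t,x,s)=\big(t-(Dx'|\gamma(s')x)+\tfrac s2\|Dx'\|^2,\ \gamma(s')x-sDx',\ s\big).
\end{equation}

\begin{dfn}
For $w=(t,x,s)\in\g_A$ let $|w|:=|t|+\|x\|+|s|$ and, if $s\neq0$,
$$k(w):=t-\frac{\|x\|^2}{2s}.$$
For $d\in\overline\R:=\R\cup\{\infty\}$ let
$$C_d:=\{(t,s)\in\R^2: s>0,\ t+ds>0\},\qquad W_d:=\{w\in\g_A: s>0,\ (k(w),s)\in C_d\},$$
where the condition $t+ds>0$ is void for $d=\infty$. We put $W_d^\cO:=W_d\cap\g^\cO$.
\end{dfn}

By \eqref{eq:Ad}, $k$ and $W_d$ are $\Ad$-invariant. The cone $W_d$ is open for the norm $|\cdot|$.

\subsection{Semibounded representations}\label{sec:sb}

In this subsection $G=\R\times U\times\R$ is $G_A$ or $G^\cO$, and $\g$ is its Lie algebra. For Corollary~\ref{cor:general} we allow, more generally, any oscillator group with an exponential function such that $U\subset V$ is dense, the inclusion $G\to G_A$ is a morphism of Lie groups and $D(U)$ is dense in $U$.

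Let $\pi:G\to\U(\cH)$ be a \textit{smooth} representation, i.e., the space $\cH^\infty$ of vectors with smooth orbit maps is dense. For $w\in\g$ define the self-adjoint operator $L(w)$ by $\pi(\exp\tau w)=e^{i\tau L(w)}$. Then $\pi(g)L(w)\pi(g)^{-1}=L(\Ad(g)w)$. On $\cH^\infty$ we have $\dd\pi(w)=iL(w)$, and $\cH^\infty$ is a core for $L(w)$ by (F1). Hence the \textit{support function}
$$s_\pi(w):=-\inf\Spec L(w)=\sup\{-\la L(w)v,v\ra: v\in\cH^\infty,\ \|v\|=1\}$$
is convex, positively homogeneous, lower semicontinuous and $\Ad$-invariant. The representation is semibounded if and only if $s_\pi$ is bounded above on a non-empty open set. Following \cite{Ze15}, we write $B(I_\pi):=\{w: s_\pi(w)<\infty\}$ and $B(I_\pi)^0$ for its interior. We also put $m(t,s):=s_\pi(t,0,s)$. The \textit{conjugate} of $\pi$ is $J\pi J$, where $J$ is an antiunitary involution of $\cH$; its support function is $w\mapsto s_\pi(-w)$.

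\begin{lem}\label{lem:support}
\begin{itemize}
\item[\rm(a)] $s_\pi(w)=m(k(w),s)$ for $w=(t,x,s)\in\g$ with $s\neq0$.
\item[\rm(b)] If $m$ is finite on $C_d$, then $m$ is continuous on $C_d$ and $s_\pi$ is $|\cdot|$-continuous on $W_d\cap\g$. In particular $\pi$ is semibounded and $W_d\cap\g\subset B(I_\pi)^0$.
\item[\rm(c)] If $\pi$ is semibounded, then {\rm(b)} applies to $\pi$ or to its conjugate for some $d\in\R$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Choose $x_j\in U$ with $sDx_j\to x$ and let $w':=(k(w),0,s)$. By \eqref{eq:Ad}, $\Ad(0,x_j,0)w\to w'$ and $\Ad(0,-x_j,0)w'\to w$. Invariance and lower semicontinuity give $s_\pi(w)=s_\pi(w')$.

(b) A finite convex function on an open convex subset of $\R^2$ is continuous. Now use (a).

(c) The convex cone $B(I_\pi)$ contains a point with $s\neq0$, and after passing to the conjugate we may assume $s>0$. By (a) it contains some $(t_1,0,1)$ and then all $(t_1+\frac12\|x\|^2,\pm x,1)$, $x\in U$. By convexity it contains $(t,0,1)$ for all $t\geq t_1$. Take $d=-t_1$.
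\end{proof}

Now let $m$ be finite on $C_d$ and fix $w_0=(t_0,0,1)\in W_d$. By (b) there are $c_0\in\R$ and $\eps>0$ such that $s_\pi(w_0+y)\leq c_0-1$ for $|y|\leq\eps$. We call
$$N:=L(w_0)+c_0\geq1$$
the \textit{energy} and put $c_1:=1/\eps$.

\begin{lem}[Energy bounds]\label{lem:energy}
Let $v,u\in\cD(N^2)$. For every $y=(t,x,s)\in\g$ the vector $L(y)v$ is defined, it depends linearly on $y$, and
\begin{align}
|\la L(y)v,u\ra|&\leq c_1|y|\,\|N^{1/2}v\|\,\|N^{1/2}u\|,\label{eq:form}\\
\|L(y)v\|&\leq c_1(|y|+\|Ax\|)\,\|N^2v\|.\label{eq:op}
\end{align}
\end{lem}
\begin{proof}
Suppose first that $v,u\in\cH^\infty$. For $|y|\leq\eps$ we have $N\pm L(y)\geq0$ on $\cH^\infty$. This gives \eqref{eq:form} for $u=v$, and polarization gives it in general. Since $[w_0,y]=(0,Dx,0)$, we have $[N,L(y)]=-iL(0,Dx,0)$ on $\cH^\infty$. For $u:=L(y)v$ it follows from \eqref{eq:form} and $N\geq1$ that
$$\|N^{1/2}u\|^2=\la L(y)Nv,u\ra-i\la L(0,Dx,0)v,u\ra\leq c_1(|y|+\|Ax\|)\,\|N^2v\|\,\|N^{1/2}u\|.$$
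This implies \eqref{eq:op}. By (F1), $\cH^\infty$ is a core for $N^2$. As $L(y)$ is closed, all assertions extend to $\cD(N^2)$.
\end{proof}

\section{Complex semigroups associated to $G_A$}\label{sec:semi}

\subsection{Polar decomposition}

For $s>0$ put $K_s:=A\coth(sA)$. The functions $s\lambda/\sinh(s\lambda)$ and $\lambda\coth(s\lambda)/(1+\lambda)$ are holomorphic for $\Re s>0$, and they are bounded in $\lambda>0$, locally uniformly in $s$. By (F2), the operators
\begin{equation}\label{eq:ops}
\frac{sA}{\sinh(sA)}\qquad\text{and}\qquad(1+A)^{-1}K_s
\end{equation}
on $(H_A)_\C$ are bounded and depend holomorphically on $s$, $\Re s>0$, in the operator norm. Since they commute with $A$, the same holds on $V^\cO_\C$ for each norm $\|e^{nA}\cdot\|$.

\begin{dfn}
Let $X$ be the Banach space $\C\times E_\C\times\C$. For $\sigma=(z,p+iq,r)\in X$ with $p,q\in E$ and $s(\sigma):=\Im r>0$ we define
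$$\kappa(\sigma):=\Im z-\tfrac12\omega(p,q)-\tfrac12(q|K_{s(\sigma)}q).$$
For $d\in\overline\R$ let
$$\Omega_d:=\{\sigma\in X: s(\sigma)>0,\ (\kappa(\sigma),s(\sigma))\in C_d\}\qquad\text{and}\qquad S_d:=\Omega_d\cap G_\C.$$
\end{dfn}

By the properties of \eqref{eq:ops}, $\kappa$ is continuous. Hence $\Omega_d$ is open in $X$, and $S_d$ is open in $G_\C$ and dense in $\Omega_d$. The next proposition shows that $S_d$ is the set $G^\cO\exp(iW_d^\cO)$ considered in \cite{Ze15}.

\begin{prop}\label{prop:polar}
The map $G^\cO\times W_d^\cO\to S_d$, $(g,w)\mapsto g\exp(iw)$, is an analytic bijection with analytic inverse, and
\begin{equation}\label{eq:kappa}
\kappa(g\exp(iw))=k(w).
\end{equation}
\end{prop}
\begin{proof}
Each $\sigma=(z,p+iq,r)\in G_\C$ factors uniquely as $g\cdot i\Theta(\sigma)$ with $g\in G^\cO$ and $\Theta(\sigma)\in\R\times V^\cO\times\R$, namely
$$g=(\Re z,p,\Re r),\qquad\Theta(\sigma)=\big(\Im z-\tfrac12\omega(p,q),\ \gamma(-\Re r)q,\ \Im r\big).$$
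Thus $\Theta$ is analytic and its fibres are the cosets $G^\cO\sigma$. The function $\kappa$ is constant on these cosets, because $\kappa(\sigma)=\kappa(i\Theta(\sigma))$.

Let $w=(t,x,s)\in W_\infty^\cO$ and write $\exp(i\tau w)=(z(\tau),p(\tau)+iq(\tau),i\tau s)$. By \eqref{eq:exp} and \eqref{eq:gamma},
$$q'=\cosh(\tau sA)x,\qquad q=\frac{\sinh(\tau sA)}{sA}x,\qquad p'=-sDq,\qquad \Im z'=t+\tfrac12\omega(p,q')+\tfrac12\omega(q,p').$$
Since $(q|q')'=\|q'\|^2+s^2\|Aq\|^2=\|x\|^2+2s^2\|Aq\|^2$, we obtain
$$\big(\Im z-\tfrac12\omega(p,q)\big)'=t+\omega(q,p')=t+s\|Aq\|^2=k(w)+\tfrac1{2s}(q|q')'.$$
Integrating over $[0,1]$ and using $q'(1)=sK_sq(1)$ yields
\begin{equation}\label{eq:theta}
\Theta(\exp(iw))=\big(k(w)+\tfrac12(q|K_sq),\ q,\ s\big),\qquad\text{where }q=\frac{\sinh(sA)}{sA}x.
\end{equation}
This proves \eqref{eq:kappa}. It also shows that the equation $\Theta(\exp(iw))=(c,q,s)$ has, for $s>0$, exactly one solution $w=(t,x,s)$, given by
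$$x=\frac{sA}{\sinh(sA)}q,\qquad t=c-\tfrac12(q|K_sq)+\frac{\|x\|^2}{2s}.$$
This solution is analytic in $(c,q,s)$ by the properties of \eqref{eq:ops}. So every $\sigma\in S_\infty$ is uniquely of the form $g\exp(iw)$, and $w$ and $g=\sigma\exp(-iw)$ are analytic in $\sigma$. By \eqref{eq:kappa}, $\sigma\in S_d$ if and only if $w\in W_d^\cO$.
\end{proof}

\subsection{The semigroup property}

\begin{thm}\label{thm:semigroup}
For every $d\in\overline\R$, the set $S_d=G^\cO\exp(iW_d^\cO)$ is an open subsemigroup of $G_\C$ with an analytic polar decomposition. It is invariant under left and right multiplication by $G^\cO$ and under the antiholomorphic involution $*$.
\end{thm}
\begin{proof}
For $g\in G^\cO$ and $w\in\g^\cO$ we have
\begin{equation}\label{eq:star}
(g\exp(iw))^*=\exp(iw)g^{-1}=g^{-1}\exp(i\Ad(g)w).
\end{equation}
So \eqref{eq:kappa} shows that $\kappa\vert_{S_\infty}$ is invariant under $*$ and under multiplication by $G^\cO$ on either side. The same is true of $s(\cdot)$, which is additive. It remains to prove
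$$\kappa(\sigma_1\sigma_2)\geq\kappa(\sigma_1)+\kappa(\sigma_2)\qquad\text{for }\sigma_1,\sigma_2\in S_\infty.$$
Multiplication by the central element $(ic,0,0)$ adds $c$ to $\kappa$. Applying the factorization $g\cdot i\Theta$ to $\sigma_1$ and $\sigma_2^*$, we may therefore assume that
$$\sigma_1=(0,iq_1,is_1),\qquad\sigma_2=(0,iq_2,is_2)^*=(0,0,is_2)(0,iq_2,0).$$
Then $2\kappa(\sigma_j)=-(q_j|K_{s_j}q_j)$. Put $s:=s_1+s_2$. By \eqref{eq:gamma}, $\sigma_1\sigma_2=(z,p+iq,is)$ with
$$\Im z=\tfrac12(q_1|A\sinh(sA)q_2),\qquad p=-I\sinh(sA)q_2,\qquad q=q_1+\cosh(sA)q_2.$$
Using $\cosh^2-\sinh^2=1$ we find
\begin{align*}
2\kappa(\sigma_1\sigma_2)&=(q_1+q\,|\,A\sinh(sA)q_2)-(q|K_sq)\\
&=-(q_1|K_sq_1)-2\Big(q_1\Big|\frac{A}{\sinh(sA)}q_2\Big)-(q_2|K_sq_2).
\end{align*}
Let $R_j:=(K_{s_j}-K_s)^{1/2}$. The identity $\coth a-\coth(a+b)=\frac{\sinh b}{\sinh a\,\sinh(a+b)}$ gives $R_1R_2=A/\sinh(sA)$. Therefore
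\[2\big(\kappa(\sigma_1\sigma_2)-\kappa(\sigma_1)-\kappa(\sigma_2)\big)=\|R_1q_1-R_2q_2\|^2\geq0.\qedhere\]
\end{proof}

\begin{rmk}
Conjugation maps $S_d$ onto the semigroup $G^\cO\exp(-iW_d^\cO)$ of the cone $-W_d$. The cone $\g_A$ is not needed below, but the same computation handles it. For all $s\in\R$ we have $\Theta(\exp(iw))=(t+h(x,s),f(sA)^{-1}x,s)$, with $h$ smooth and $f(\lambda)=\lambda/\sinh\lambda$. All derivatives of $f$ are bounded on $\R$, so $(s,q)\mapsto f(sA)q$ is smooth on $\R\times V^\cO$, with $s$-derivatives $f^{(j)}(sA)A^jq$. Hence the polar map $G^\cO\times\g^\cO\to G_\C$ is a diffeomorphism.
\end{rmk}

\section{Extensions of representations}\label{sec:ext}

Throughout this section $\pi:G^\cO\to\U(\cH)$ is a smooth representation for which $m$ is finite on $C_d$, and $w_0$ and $N$ are as in Section~\ref{sec:sb}.

\subsection{Normal ordering}

Let $P_n$ be the spectral projection of $N$ for $[1,n]$ and let $\cH_n:=P_n\cH\subset\cD(N^2)$. The operators $Z:=L(1,0,0)$ and $B:=L(0,0,1)$ commute with $P_n$, because $\R\times\{0\}\times\R$ is abelian. Their restrictions $Z_n$ and $B_n$ to $\cH_n$ are bounded by \eqref{eq:op}. For $x\in V^\cO$ we put $\phi(x):=L(0,x,0)$ and define on $\cD(N^2)$ the \textit{annihilation operator}
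$$a(x):=\tfrac12\big(\phi(x)+i\phi(Ix)\big).$$
It is antilinear in $x$, i.e., $a(Ix)=-ia(x)$.

\begin{lem}\label{lem:lower}
The operator $a(x)$ maps $\cH_n$ into itself, and $a_n(x):=a(x)\vert_{\cH_n}$ satisfies $\|a_n(x)\|\leq c_1n\|x\|$.
\end{lem}
\begin{proof}
Let $v\in\cH_n$, and let $u$ lie in the spectral subspace of $N$ for an interval $[b,b']$ with $b>n$. By \eqref{eq:form}, $\la u,a(x)v\ra$ is a bounded form in $u,x,v$ on these subspaces and $(V^\cO,\|\cdot\|)$. It is complex-linear in $u$ and $x$ and antilinear in $v$. Hence
$$f(\zeta):=\big\la e^{i\zeta N}u,\ a(e^{\tau IA-\beta A}x)\,e^{i\bar\zeta N}v\big\ra,\qquad\zeta=\tau+i\beta,$$
is an entire function. It is constant on $\R$, because $e^{i\tau N}a(x)e^{-i\tau N}=a(\gamma(\tau)x)$ by \eqref{eq:Ad}. So $f$ is constant, and for $\beta\to\infty$
$$\la u,a(x)v\ra=f(i\beta)=\la e^{-\beta N}u,\ a(e^{-\beta A}x)e^{\beta N}v\ra=O(e^{-\beta(b-n)}).$$
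Thus $\la u,a(x)v\ra=0$. Such vectors $u$ are dense in $\cH_n^\perp$, so $a(x)v\in\cH_n$. The norm bound now follows from \eqref{eq:form}.
\end{proof}

\begin{prop}[Normal ordering]\label{prop:normal}
For $(t,x,s)\in G^\cO$ we have
\begin{equation}\label{eq:normal}
P_n\pi(t,x,s)P_n=e^{ia_n(x)^*}\,e^{ia_n(x)}\,e^{(it-\frac14(x|Ax))Z_n+isB_n}P_n.
\end{equation}
\end{prop}
\begin{proof}
Since $(t,x,s)=(0,x,0)(t,0,s)$, we may assume $t=s=0$. Put $\mu:=(x|Ax)$, $a:=a_n(x)$ and $U_\tau:=\pi(0,\tau x,0)=e^{i\tau\phi(x)}$. By \eqref{eq:Ad}, $\phi(Ix)U_\tau=U_\tau L(\tau\mu,Ix,0)$. For $v,u\in\cH_n$ we therefore have
$$\la U_\tau v,\phi(x)u\ra=\la U_\tau\phi(x)v,u\ra,\qquad\la U_\tau v,\phi(Ix)u\ra=\la U_\tau(\phi(Ix)+\tau\mu Z)v,u\ra,$$
and so
$$\la U_\tau av,u\ra+\la U_\tau v,au\ra=\la U_\tau\phi(x)v,u\ra-\tfrac i2\tau\mu\la U_\tau Zv,u\ra.$$
As $av$, $au$ and $Zv$ lie in $\cH_n$, this says that $M(\tau):=P_nU_\tau\vert_{\cH_n}$ satisfies
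$$M'=ia^*M+iMa-\tfrac12\tau\mu MZ_n$$
in the strong sense. The operators $Z_n$ and $a$ commute, because $(t,0,0)$ is central. Hence $e^{-i\tau a^*}M(\tau)e^{-i\tau a}e^{\tau^2\mu Z_n/4}$ has derivative zero, and it equals its value $\mathbf 1$ at $\tau=0$. Now take $\tau=1$.
\end{proof}

\subsection{The extensions to $S_d$ and to $G_A$}

A \textit{holomorphic representation} of $S_d$ is a holomorphic map $\rho:S_d\to B(\cH)$ with $\rho(\sigma\sigma')=\rho(\sigma)\rho(\sigma')$ and $\rho(\sigma^*)=\rho(\sigma)^*$. It is \textit{non-degenerate} if $\rho(S_d)v=\{0\}$ only for $v=0$, or equivalently, if $\rho(S_d)\cH$ spans a dense subspace. Using Proposition~\ref{prop:polar} we define
\begin{equation}\label{eq:hat}
\hat\pi(g\exp(iw)):=\pi(g)e^{-L(w)}=\pi(g)e^{i\overline{\dd\pi(w)}}\qquad\text{for }g\in G^\cO,\ w\in W_d^\cO.
\end{equation}
By Lemma~\ref{lem:support} and \eqref{eq:kappa},
\begin{equation}\label{eq:bound}
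\|\hat\pi(\sigma)\|\leq\alpha(\sigma):=e^{m(\kappa(\sigma),s(\sigma))}\qquad\text{for }\sigma\in S_d,
\end{equation}
and $\alpha$ is a continuous function on all of $\Omega_d$.

\begin{prop}\label{prop:hol}
\begin{itemize}
\item[\rm(a)] The map $\hat\pi$ is the restriction of a holomorphic map $F:\Omega_d\to B(\cH)$.
\item[\rm(b)] The map $\hat\pi$ is a non-degenerate holomorphic representation of $S_d$.
\item[\rm(c)] The representation $\pi$ extends to a semibounded representation $\tilde\pi$ of $G_A$ with $W_d\subset B(I_{\tilde\pi})^0$. The vectors in the dense subspace $e^{-N}\cH$ have orbit maps which are analytic for the norm of $E$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The real-linear maps $x\mapsto a_n(x)$ and $x\mapsto a_n(x)^*$ are bounded, so they extend to bounded complex-linear maps $E_\C\to B(\cH_n)$. Likewise $(x|Ax)$ extends to a continuous quadratic polynomial on $E_\C$. Hence the right-hand side of \eqref{eq:normal} extends to an entire function $F_n:X\to B(\cH)$. For $g\in G^\cO$ and $w\in W_d^\cO$, the identity
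$$F_n(g\exp(\zeta w))=P_n\pi(g)e^{i\zeta L(w)}P_n$$
holds for real $\zeta$. Since $L(w)$ is bounded below, it holds for $\zeta=i$ by (F3). Thus
$$F_n=P_n\hat\pi P_n\qquad\text{on }S_d.$$
It follows that $\|F_n\|\leq\alpha$ and $F_n=P_nF_lP_n$ for $l\geq n$, first on $S_d$ and then, by continuity, on $\Omega_d$. So for each $\sigma\in\Omega_d$ there is a unique operator $F(\sigma)$ with $\|F(\sigma)\|\leq\alpha(\sigma)$ and $P_nF(\sigma)P_n=F_n(\sigma)$ for all $n$. The map $F$ extends $\hat\pi$, and it is holomorphic by (F2), applied to the subspace $\bigcup_n\cH_n$.

(b) By definition $\hat\pi(g\sigma)=\pi(g)\hat\pi(\sigma)$ for $g\in G^\cO$. Let $w\in W_d^\cO$ and $\sigma\in S_d$. Then $\exp(\zeta w)\sigma\in S_d$ for $\Im\zeta\geq0$ by Theorem~\ref{thm:semigroup}. The identity
$$\hat\pi(\exp(\zeta w)\sigma)=e^{i\zeta L(w)}\hat\pi(\sigma)$$
holds for real $\zeta$, and hence for $\zeta=i$ by (a) and (F3). So $\hat\pi$ is multiplicative. It preserves $*$ by \eqref{eq:star}, and it is non-degenerate because $e^{-L(w_0)}$ is injective.

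(c) Let $\sigma_0:=\exp(iw_0)=(it_0,0,i)$ and $T:=\hat\pi(\sigma_0)=e^{c_0}e^{-N}$. For $g\in G^\cO$ the product $g\sigma_0$ is the sum $g+\sigma_0$ in $X$. For every $g\in G_A$ we have $\kappa(g+\sigma_0)=t_0$, so $g+\sigma_0\in\Omega_d$. If $g_j\in G^\cO$ converges to $g$ in $G_A$, then $\pi(g_j)T=F(g_j+\sigma_0)\to F(g+\sigma_0)$. As $T$ has dense range, $\pi(g_j)$ converges strongly to an isometry $\tilde\pi(g)$, which is determined by
$$\tilde\pi(g)T=F(g+\sigma_0).$$
Products of strongly convergent sequences of isometries converge strongly, so $\tilde\pi$ is a homomorphism and hence unitary. The displayed formula shows that the orbit maps of the vectors in $T\cH$ are analytic for the norm of $E$. In particular $\tilde\pi$ is smooth. It has the same function $m$ as $\pi$, so Lemma~\ref{lem:support}(b) for $G_A$ completes the proof.
\end{proof}

\section{Application to semibounded representations of $G_A$}\label{sec:main}

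\begin{thm}\label{thm:main}
Let $d\in\overline\R$. Formula \eqref{eq:hat} defines a bijection $\pi\mapsto\hat\pi$,
$$\left\{\begin{array}{c}\text{semibounded }\pi:G_A\to\U(\cH)\\ \text{with }W_d\subset B(I_\pi)^0\end{array}\right\}\longrightarrow\left\{\begin{array}{c}\text{non-degenerate holomorphic}\\ \text{representations }S_d\to B(\cH)\end{array}\right\},$$
with the following properties.
\begin{itemize}
\item[\rm(a)] $\pi(G_A)'=\hat\pi(S_d)'$.
\item[\rm(b)] $\hat\pi$ extends holomorphically to the open subset $\Omega_d$ of $X$. In particular $\hat\pi$ is holomorphic when $V^\cO$ carries the norm $\|x\|+\|Ax\|$.
\item[\rm(c)] $\pi$ has a dense subspace of vectors whose orbit maps are analytic for the norm of $E$. In particular $\pi\vert_{\Heis(V)}$ is smooth when $V$ carries the norm $\|x\|+\|Ax\|$.
\end{itemize}
\end{thm}
\begin{proof}
Proposition~\ref{prop:hol} applies to $\pi\vert_{G^\cO}$, and $\tilde\pi=\pi$ because both are continuous and $G^\cO$ is dense in $G_A$. So the map is well defined, and (b) and (c) hold. With $\sigma_0$ and $T=\hat\pi(\sigma_0)$ as above, we have $\pi(g)T=\hat\pi(g\sigma_0)$ for $g\in G^\cO$. Since $T$ has dense range, $\hat\pi$ determines $\pi$. For the same reason, an operator which commutes with $\hat\pi(S_d)$ commutes with $\pi(G^\cO)$ and hence with $\pi(G_A)$. Conversely, an operator which commutes with $\pi(G_A)$ commutes with each $e^{-L(w)}$. This proves injectivity and (a).

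To prove surjectivity, let $\rho:S_d\to B(\cH)$ be a non-degenerate holomorphic representation. For $g\in G^\cO$ we have $(g\sigma')^*(g\sigma)=\sigma'^*\sigma$, so the assignment $\rho(\sigma)v\mapsto\rho(g\sigma)v$ preserves scalar products. It therefore defines a unitary representation $\pi$ of $G^\cO$ with $\pi(g)\rho(\sigma)=\rho(g\sigma)$. This representation is smooth, because the vectors $\rho(\sigma)v$ are smooth and span a dense subspace.

Let $w\in W_d^\cO$ and let $Q$ be the spectral projection of $L(w)$ for a bounded interval. For $\sigma\in S_d$, the identity
$$Q\rho(\exp(\zeta w)\sigma)=e^{i\zeta L(w)}Q\rho(\sigma)$$
holds for real $\zeta$, and hence for $\zeta=i$ by (F3). By non-degeneracy, $Q\rho(\exp(iw))=e^{-L(w)}Q$. As $Q$ is arbitrary, $e^{-L(w)}$ is bounded and equals $\rho(\exp(iw))$. Thus $m$ is finite on $C_d$ and $\rho=\hat\pi$. By Proposition~\ref{prop:hol}(c), $\pi$ extends to a semibounded representation of $G_A$ whose cone $B(I_\pi)^0$ contains $W_d$.
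\end{proof}

\begin{rmk}
(a) By Lemma~\ref{lem:support}(c), the theorem applies to every semibounded representation $\pi$ of $G_A$ or to its conjugate $\pi_1=J\pi J$. In the second case, $\sigma\mapsto J\hat\pi_1(\bar\sigma)J$ is the holomorphic extension of $\pi$ to $G^\cO\exp(-iW_d^\cO)$.

(b) The norm of $E$ cannot be weakened in Theorem~\ref{thm:main}(b). If $\pi$ is semibounded with $\pi(t,0,0)=e^{it}\mathbf 1$ and $m(0,1)<\infty$, as for the Fock representation \cite[Sect.~5]{NZ13}, then Lemma~\ref{lem:support}(a) and \eqref{eq:kappa} give
$$\log\|\hat\pi(0,iq,i)\|=\tfrac12(q|A\coth(A)q)+m(0,1).$$
Since $\lambda\coth\lambda$ is comparable to $1+\lambda$, any norm for which $\hat\pi$ is locally bounded dominates a multiple of the norm of $E$.
\end{rmk}

Oscillator groups which are not standard are reduced to $G_A$ in \cite[Thm.~2.21]{Ze15}, under the assumptions of Section~\ref{sec:sb}. This reduction also follows from the arguments above.

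\begin{cor}\label{cor:general}
Let $G\subset G_A$ be an oscillator group as in Section~\ref{sec:sb}. Then every semibounded representation $\pi$ of $G$ extends to a semibounded representation of $G_A$, and thus has a holomorphic extension to $S_d$ or to its conjugate for some $d$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:support}(c) we may assume that $m$ is finite on $C_d$. Let $v\in\cD(N^2)$. By \eqref{eq:op},
$$\|\pi(t,x,s)v-v\|\leq c_1(|t|+\|x\|+\|Ax\|+|s|)\,\|N^2v\|.$$
So $\pi$ is continuous for the topology of $G_A$. If $g_j\in G$ converges in $G_A$, then $g_j^{-1}g_l\to\mathbf 1$ and $\pi(g_j)$ converges strongly. This extends $\pi$ to a continuous unitary representation of $G_A$.

Again by \eqref{eq:op}, $y\mapsto L(y)v$ extends to a continuous linear map $\ell_v:\g_A\to\cH$. The identity
$$\pi(\exp\tau y)v-v=i\int_0^\tau\pi(\exp\theta y)\ell_v(y)\,d\theta$$
passes from $\g$ to $\g_A$ by continuity (as in \cite[Lem.~2.7]{Ze15b}). Hence $L(y)v=\ell_v(y)$, and Lemma~\ref{lem:energy} holds for all $y\in\g_A$.

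If $w_j\in\g$ converges to $w=(t,x,s)\in W_d$, then $e^{i\tau L(w_j)}\to e^{i\tau L(w)}$ strongly. Each point of $\Spec L(w)$ is then a limit of points of $\Spec L(w_j)$ \cite[Thms.~VIII.21 and VIII.24]{RS80}. Thus $L(w)\geq-m(k(w),s)$, and \eqref{eq:bound} holds. The only properties of $\pi$ used in Section~\ref{sec:ext} are continuity, Lemma~\ref{lem:energy} and \eqref{eq:bound}. So Proposition~\ref{prop:hol} applies and shows that the extension is semibounded.
\end{proof}

\end{document}
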